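\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\NP}{\mathcal N}
\newcommand{\SP}{\mathcal S}
\newcommand{\er}{\mathbf e_\rho}
\newcommand{\ep}{\mathbf e_\varphi}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\dd}{\mathbf d}
\newcommand{\p}{\partial}
\newcommand{\prad}{\partial_{\mathrm{rad}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Boojums and Saturn rings: a short proof]{A Short Proof of the Coexistence of Boojums and Saturn Rings Around a Spherical Colloid}
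\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Yu proved that axially symmetric Landau--de Gennes minimizers outside a spherical colloid, subject to the Lyuksyutov constraint and to weak anchoring of large strength, have biaxial boojums at the poles. Under a further reflection symmetry they also found a Saturn ring of strength $-\frac12$. We give a short proof of both theorems. All the regularity comes from one source: where the minimizer stays in a hemisphere, the ratios of its components solve linear scalar equations. Off the axis, the sign of one component provides the hemisphere. On the axis, two explicit comparison maps in a thin cylinder provide it. No energy decay estimate, strong compactness theorem or Bochner inequality is needed, and no regularity theorem for harmonic maps is quoted.
\end{abstract}

\maketitle

\section{Introduction}

In the Landau--de Gennes description of a nematic liquid crystal \cite{dGP}, the state of the material at a point is a symmetric traceless $3\times3$ matrix $Q$. The state is isotropic, uniaxial or biaxial according to whether $Q$ has one, two or three distinct eigenvalues. A unit eigenvector for the largest eigenvalue is called the director. A disclination is a place where the director cannot be chosen smoothly, and $Q$ itself may well be smooth there.

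\subsection{Background}

A spherical particle placed in a nematic can create point disclinations on its surface, called boojums, and a disclination loop around its equator, called a Saturn ring. Alama, Bronsard and Lamy \cite{ABL} found the ring in the limit of small particles. Tai and Yu \cite{TY} analyzed boojums under planar degenerate anchoring. Huang and Yu \cite{HY} showed that the two defects coexist in an axially symmetric model with values in $\Sph^4$, and their theorems are the subject of this article.

The main difficulty is the regularity of minimizers. For weak anchoring without symmetry, Contreras, Lamy and Rodiac \cite{CLR} adapted the theory of Schoen and Uhlenbeck \cite{SU1,SU2}. That theory does not apply directly to a minimizer in a symmetric class, because every comparison map has to be symmetric too. Symmetric Dirichlet problems were treated by Hardt, Lin and Poon \cite{HLP} for the target $\Sph^2$, and by Yu \cite{Yu} and Dipasquale, Millot and Pisante \cite{DMP} for $\Sph^4$.

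The only earlier proof of the coexistence theorems that we know is the original one in \cite{HY}. It obtains small energy at the poles from the strong convergence of blow-ups. It then establishes Campanato decay on four types of balls by linearization arguments. For large anchoring strength it repeats this analysis and uses the boundary regularity of the limiting Dirichlet problem. The far field is handled with a Bochner inequality.

We replace these steps by a single criterion, Proposition \ref{criterion}, which involves only \emph{weak} limits of rescaled minimizers. The same criterion applies at the poles, at interior points of the axis, at infinity, and for anchoring strength tending to infinity. Besides basic facts on Sobolev spaces, we quote only the linear statements (L1) and (L2) of Section \ref{off}, Hopf's lemma, and the analyticity of smooth solutions of analytic elliptic systems.

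\subsection{Notations and Axial Symmetry}

Let $\Omega=\R^3\setminus\overline{B_1}$, let $l_z$ be the vertical axis, and let $\NP,\SP=(0,0,\pm1)$ be the poles. We use cylindrical coordinates $(\rho,\varphi,z)$ with frame $\er,\ep,\ez$. A map into $\R^5$ is \emph{axially symmetric} if it has the form
\[
w=L[u]:=(u_1\cos2\varphi,\ u_1\sin2\varphi,\ u_2,\ u_3\cos\varphi,\ u_3\sin\varphi),\qquad u=u(\rho,z)\in\R^3 .
\]
It is \emph{$\mathcal R$-symmetric} if, moreover, $u_1,u_2$ are even and $u_3$ is odd in $z$. We also regard $u$ as a function on $\Omega\setminus l_z$. Then
\[
|\nabla w|^2=|\nabla u|^2+\rho^{-2}Au\cdot u,\qquad A:=\operatorname{diag}(4,0,1).
\]
Put $e_3=(0,0,1,0,0)$. If an axially symmetric map into $\Sph^4$ is continuous at a point of $l_z$, its value there is $\pm e_3$.

Fix $\mu>0$ and a smooth axially symmetric map $w^\circ=L[u^\circ]:\p B_1\to\Sph^4$. For $\nu>0$, the energy is
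\[
F_\nu(w)=\int_\Omega\big(|\nabla w|^2+f(w)\big)+\nu\int_{\p B_1}|w-w^\circ|^2,\qquad f(w)=\sqrt2\,\mu\,(1-3S[w]),
\]
where
\[
S[w]=-w_3(w_1^2+w_2^2)+\sqrt3\,w_2w_4w_5+\tfrac12w_3(w_4^2+w_5^2)+\tfrac13w_3^3+\tfrac{\sqrt3}2w_1(w_4^2-w_5^2).
\]
For $w=L[u]$ we have
\[
S[w]=P(u):=-u_2u_1^2+\tfrac{\sqrt3}2u_1u_3^2+\tfrac13u_2^3+\tfrac12u_2u_3^2 .
\]
The class $\mathcal F_\nu$ consists of the axially symmetric maps $w\in H^1_{\rm loc}(\Omega;\Sph^4)$ with $F_\nu(w)<\infty$ and $w-e_3\in\dot H^1(\Omega)$. The last condition means that $\nabla w\in L^2$ and $w-e_3\in L^6$. The $\mathcal R$-symmetric members of $\mathcal F_\nu$ form the class $\mathcal F_{\nu,\mathcal R}$, which is considered only when $w^\circ$ is $\mathcal R$-symmetric. By a \emph{minimizer} we mean a minimizer of $F_\nu$ in either class.

The order parameter associated with a unit vector $u$ is
\[
Q=\frac{u_1}2(\er\otimes\er-\ep\otimes\ep)+\frac{u_2}{2\sqrt3}(3\,\ez\otimes\ez-I)+\frac{u_3}2(\er\otimes\ez+\ez\otimes\er).
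\]
Define $\zeta\in\mathbb C$ and $\gamma\in[0,\pi]$ by
\[
\zeta=u_1-\sqrt3\,u_2+2iu_3,\qquad \cos\gamma=\tfrac12(\sqrt3\,u_1+u_2).
\]
Then $|\zeta|=2\sin\gamma$ and $3P(u)=-\cos3\gamma$. In particular $f(w)\ge0$. The vector $\ep$ is an eigenvector of $Q$ with eigenvalue $\lambda_1=-\frac{\cos\gamma}{\sqrt3}$. In the basis $(\er,\ez)$, the remaining block of $Q$ is
\[
\frac{\cos\gamma}{2\sqrt3}\,I+\frac14\begin{pmatrix}\re\zeta&\operatorname{Im}\zeta\\ \operatorname{Im}\zeta&-\re\zeta\end{pmatrix},
\]
with eigenvalues $\lambda_2=\frac{\cos\gamma}{2\sqrt3}-\frac{\sin\gamma}2$ and $\lambda_3=\frac{\cos\gamma}{2\sqrt3}+\frac{\sin\gamma}2$. Hence
\begin{equation}\label{gaps}
\lambda_3-\lambda_2=\sin\gamma,\qquad \lambda_3-\lambda_1=\sin\big(\gamma+\tfrac\pi3\big),\qquad \lambda_1-\lambda_2=\sin\big(\gamma-\tfrac\pi3\big).
\end{equation}
If $\zeta\notin(-\infty,0]$ and $\chi=\frac12\arg\zeta\in(-\frac\pi2,\frac\pi2)$, a unit eigenvector for $\lambda_3$ is
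\begin{equation}\label{director}
\dd=\cos\chi\,\er+\sin\chi\,\ez
=\frac{\sqrt2}2\Big(1+\frac{\re\zeta}{|\zeta|}\Big)^{1/2}\er+\frac{\sqrt2\,u_3}{|\zeta|}\Big(1+\frac{\re\zeta}{|\zeta|}\Big)^{-1/2}\ez .
\end{equation}

\subsection{Main Results}

As in \cite{HY}, we assume throughout that
\begin{equation}\label{A1}
w^\circ=-e_3\ \text{ near $\NP$ and $\SP$},\qquad u_1^\circ\ge0\ \text{ and $u_1^\circ$ is not constant on $\p B_1$}.
\end{equation}
The first theorem describes the boojums.

\begin{theorem}[Huang--Yu]\label{T1}
There is $\nu_0=\nu_0(\mu,w^\circ)$ such that every minimizer $w=L[u]$ of $F_\nu$ has the following properties.
\begin{enumerate}
\item For every $\nu>0$, $w$ is smooth on $\overline\Omega$ outside a finite subset of $l_z\cap\Omega$. In particular, it is smooth near $\NP$ and $\SP$.
\item If $\nu>\nu_0$, then $w(\NP)=w(\SP)=-e_3$.
\item If $\nu>\nu_0$, there is $\epsilon>0$ such that $\lambda_3>\lambda_1>\lambda_2$ on $(B_\epsilon(a)\cap\Omega)\setminus l_z$ for $a=\NP,\SP$.
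\item On these two sets the director is given by \eqref{director}. It satisfies $\dd-\er\to0$ at each point of $l_z\cap B_\epsilon(a)\cap\overline\Omega$, including the pole $a$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{HY} this theorem is stated for the class $\mathcal F_\nu$, with Lipschitz regularity in Item (1). Our proof covers $\mathcal F_{\nu,\mathcal R}$ at the same time, so the minimizers in Theorem \ref{T2} below carry both defects.
\end{remark}

Section \ref{off} treats the points off the axis. As in \cite{HY}, replacing $u_1$ by $|u_1|$ does not increase the energy. We use this \emph{before} any regularity is known: it places $u$ in a hemisphere, and smoothness follows. The regularity of harmonic maps with values in a hemisphere is classical \cite{HKW}.

Section \ref{axis} proves the criterion on the axis with two comparison maps. The first fills a thin cylinder at small cost. It is a symmetric variant of the constructions in \cite{SU1,Lu}. The second folds the sphere into a polar cap. Such folds are a known device; Dai, Wang and Wang \cite{DWW} use one, together with a slice estimate like \eqref{slice}, for axially symmetric maps into $\Sph^2$. Because of the potential and the anchoring, we use a fold that strictly shortens meridians and combine it with Stampacchia's level set argument \cite{St}.

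In Sections \ref{poles} and \ref{boojums} we verify the criterion and finish the proof. The monotonicity formula and the blow-up scheme there follow \cite{SU1,CLR,HY}, and the use of a first integral at the poles is taken from \cite{HY}.

For the Saturn ring, we assume in addition that $w^\circ$ is $\mathcal R$-symmetric and that
\begin{equation}\label{A2}
(u_1^\circ-\sqrt3\,u_2^\circ)(1,0)>0,\qquad u_3^\circ\ge0\ \text{ and $u_3^\circ$ is not constant on $\p B_1\cap\{z>0\}$}.
\end{equation}
We write $D_\epsilon(x)$ for a disk in the $(\rho,z)$-plane.

\begin{theorem}[Huang--Yu]\label{T2}
Assume \eqref{A1} and \eqref{A2}. There is $\nu_0=\nu_0(\mu,w^\circ)$ such that, if $\nu>\nu_0$ and $w=L[u]$ minimizes $F_\nu$ in $\mathcal F_{\nu,\mathcal R}$, then the following hold for some $x_\nu=(r_\nu,0)$ with $r_\nu>1$ and some $\epsilon>0$.
\begin{enumerate}
\item The function $u_1-\sqrt3\,u_2$ is positive on $I_-=(r_\nu-\epsilon,r_\nu)\times\{0\}$ and negative on $I_+=(r_\nu,r_\nu+\epsilon)\times\{0\}$. Moreover, $\lambda_3>\lambda_2>\lambda_1$ on $D_\epsilon(x_\nu)\setminus\{x_\nu\}$.
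\item On $D_\epsilon(x_\nu)\setminus\overline{I_+}$ the director $\dd$ is a continuous combination of $\er$ and $\ez$ with positive $\er$-coefficient. At each point of $I_+$ it tends to $\ez$ from above and to $-\ez$ from below. Along a clockwise circle about $x_\nu$ that starts on $I_+$, it thus passes continuously from $-\ez$ to $\ez$, and $x_\nu$ is a ring disclination of strength $-\frac12$.
\item The number $\varkappa=\dfrac{\p_\rho u_1-\sqrt3\,\p_\rho u_2}{\p_zu_3}(x_\nu)$ is well defined and non-positive. As $t\to0^+$, $\dd\big(x_\nu+t(\cos\alpha,\sin\alpha)\big)$ tends to $\ez,\ \er,\ -\ez$ for $\alpha=0,\ \pi,\ 2\pi$, where the values at $\alpha=0$ and $\alpha=2\pi$ are the one-sided limits in \textup{(2)}. For the other $\alpha\in(0,2\pi)$ it tends to
\[
\frac{\sqrt2}2(1\pm m)^{1/2}\,\er\pm\sqrt{\frac2{4+\varkappa^2\cot^2\alpha}}\,(1\pm m)^{-1/2}\,\ez,\qquad m=\frac{\varkappa\cot\alpha}{\sqrt{4+\varkappa^2\cot^2\alpha}},
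\]
with the upper signs for $\alpha<\pi$ and the lower signs for $\alpha>\pi$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section \ref{ring}. As in \cite{HY}, the ring is a sign change of $\zeta$ on the equatorial plane, and its structure comes from analyticity and Hopf's lemma. We find the sign change by two direct estimates, without passing to the limit $\nu\to\infty$.

\section{Regularity off the Axis}\label{off}

The goal of this section is the following.

\begin{proposition}\label{offaxis}
Every minimizer $w=L[u]$ is smooth on $\overline\Omega\setminus l_z$, and $u_1>0$ there. Under the hypotheses of Theorem \ref{T2}, also $u_3>0$ on $(\overline\Omega\setminus l_z)\cap\{z>0\}$.
\end{proposition}

We use two facts about linear scalar equations; see \cite[Chapters 6 and 8]{GT} and, for boundary points, \cite[Chapters 4 and 5]{Li}. Let $O$ be a connected, relatively open subset of $\overline\Omega$, and let $p\in H^1_{\rm loc}(O)$. Test functions have compact support in $O$ and need not vanish on $\p B_1$.

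\begin{itemize}
\item[(L1)] (De Giorgi--Nash, Schauder.) Suppose that $-\dv(\sigma\nabla p)=g_1$ in $O\cap\Omega$ and $\sigma\p_np=g_2$ on $O\cap\p B_1$ in the weak sense, where $\sigma,1/\sigma,g_1,g_2$ are locally bounded and $\sigma>0$. Then $p$ is locally H\"older continuous in $O$. If $\sigma,g_1,g_2$ are locally $C^{m,\alpha}$ with $m\ge0$ and $0<\alpha<1$, then $p$ is locally $C^{m+1,\alpha}$.
\item[(L2)] (Weak Harnack inequality.) Suppose that $p\ge0$, that $c$ is locally bounded in $O$, and that $\int_\Omega(\nabla p\cdot\nabla\phi+cp\phi)+\nu\int_{\p B_1}p\phi\ge0$ for all test functions $\phi\ge0$. Then either $p=0$ a.e., or $p$ has a positive essential infimum near each point of $O$.
\end{itemize}

Next we record the Euler--Lagrange equation. The symmetric maps are exactly those equivariant under the compact group generated by the rotations about $l_z$ and the reflection in $x_2$, together with the reflection in $z$ in the case of $\mathcal F_{\nu,\mathcal R}$. This group acts orthogonally on $\R^5$ and preserves $F_\nu$. For $\Phi\in H^1\cap L^\infty$ with compact support in $\overline\Omega$, consider the derivative of $F_\nu\big(\frac{w+t\Phi}{|w+t\Phi|}\big)$ at $t=0$. It is linear in $\Phi$, invariant under the group, and zero for equivariant $\Phi$. By averaging, it is zero for every $\Phi$. This says that
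\begin{equation}\label{EL}
\int_\Omega\nabla v:\nabla\Phi+\big(G-(|\nabla v|^2+G\cdot v)v\big)\cdot\Phi=\nu\int_{\p B_1}\big(v^\circ-(v^\circ\cdot v)v\big)\cdot\Phi
\end{equation}
with $(v,v^\circ)=(w,w^\circ)$ and $G=\frac12\nabla f(w)$. Using test fields of the form $L[\,\cdot\,]$, we see that \eqref{EL} also holds on $\overline\Omega\setminus l_z$ with
\[
(v,v^\circ)=(u,u^\circ),\qquad G=\rho^{-2}Au-\tfrac{3\sqrt2}2\mu\nabla P(u).
\]
In both cases $G$ is a smooth function of $(x,v)$. Taking $\Phi_i=\phi v_j$, $\Phi_j=-\phi v_i$ and all other components zero removes the quadratic term:
\begin{equation}\label{cons}
\int_\Omega(v_j\nabla v_i-v_i\nabla v_j)\cdot\nabla\phi=\int_\Omega(v_iG_j-v_jG_i)\phi+\nu\int_{\p B_1}(v_jv_i^\circ-v_iv_j^\circ)\phi .
\end{equation}

\begin{lemma}[Hemisphere lemma]\label{hemi}
Let $v=w$ and $x_0\in\overline\Omega$, or let $v=u$ and $x_0\in\overline\Omega\setminus l_z$. If $v_j$ or $-v_j$ has a positive essential infimum near $x_0$ for some $j$, then $v$ is smooth near $x_0$ in $\overline\Omega$.
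\end{lemma}

\begin{proof}
Near $x_0$ put $p=v/v_j\in H^1\cap L^\infty$, so that $v=\pm p/|p|$ with a fixed sign. Since $v_j\nabla v_i-v_i\nabla v_j=v_j^2\nabla p_i$, equation \eqref{cons} is of the type in (L1) for each $p_i$. Here $\sigma=v_j^2$, and $g_1,g_2$ are smooth functions of $(x,v)$. Hence $p$ and $v$ are H\"older continuous. If $v\in C^{m,\alpha}$, then (L1) gives $p\in C^{m+1,\alpha}$ and so $v\in C^{m+1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{offaxis}]
Let $j=1$ and $O=\overline\Omega\setminus l_z$, and obtain $\bar u$ from $u$ by replacing $u_1$ with $|u_1|$. For the second assertion, let $j=3$ and $O=(\overline\Omega\setminus l_z)\cap\{z>0\}$, and replace $u_3$ with $(\sgn z)|u_3|$ instead.

In either case $L[\bar u]$ is admissible and has the same Dirichlet energy as $w$. Moreover $P(\bar u)\ge P(u)$, and $u^\circ\cdot\bar u\ge u^\circ\cdot u$ on $\p B_1$. Hence $L[\bar u]$ is a minimizer too, and
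\begin{equation}\label{equal}
u_j^\circ\,(\bar u_j-u_j)=0\quad\text{a.e. on }\p B_1 .
\end{equation}
We have $\p_1P=-2u_1u_2+\frac{\sqrt3}2u_3^2$ and $\p_3P=(\sqrt3\,u_1+u_2)u_3$. Therefore the $j$-th component of \eqref{EL} for $\bar u$ gives, with $c=C(1+\rho^{-2})$ and for all test functions $\phi\ge0$ in $O$,
\[
\int_\Omega(\nabla\bar u_j\cdot\nabla\phi+c\,\bar u_j\phi)+\nu\int_{\p B_1}\bar u_j\phi\ \ge\ \nu\int_{\p B_1}u_j^\circ\phi\ \ge\ 0 .
\]
Since $u_j^\circ\not\equiv0$, this excludes $\bar u_j\equiv0$. By (L2), $|u_j|=\bar u_j$ is locally bounded away from zero in $O$. An $H^1_{\rm loc}$ function with this property has constant sign on the connected set $O$, and the sign is positive by \eqref{equal}. Lemma \ref{hemi} with $j=1$ now gives the smoothness.
\end{proof}

\section{A Regularity Criterion on the Axis}\label{axis}

We first put the poles and the interior points of the axis on the same footing. For $a\in l_z\cap\Omega$, set
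\[
\Psi_a(y)=a+y,\qquad\kappa_a=1,\qquad R_a=\min\{1,|a|-1\}.
\]
For the north pole, set
\[
\Psi_\NP(y)=\SP+\kappa_\NP(y)\,(y_1,\,y_2,\,2-|y_3|),\qquad\kappa_\NP(y)=\frac4{y_1^2+y_2^2+(2-|y_3|)^2}.
\]
On each side of $\{y_3=0\}$ this map is conformal with factor $\kappa_\NP$. It preserves the azimuthal angle, and $|\Psi_\NP|^2=1+2\kappa_\NP|y_3|$. So it maps each half of a small ball $B_{R_\NP}$ onto the same neighborhood of $\NP$ in $\Omega$. We fix $R_\NP$ so small that $\frac12\le\kappa_\NP\le2$ on this ball, the image lies in $\{z>0\}$, and $w^\circ=-e_3$ on the part of $\p B_1$ that is covered. The chart at $\SP$ is the mirror image.

From now on $(\rho,\varphi,z)$ also denote the cylindrical coordinates of $y$. For a minimizer $w$ and $0<r\le R_a/2$, define
\[
W_{a,r}(y)=w(\Psi_a(ry)),\quad y\in B_2,\qquad
\beta=\begin{cases}2\nu r&\text{if $a$ is a pole},\\0&\text{otherwise}.\end{cases}
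\]
Let $\Gamma=B_2\cap\{z=0\}$ and $\kappa(y)=\kappa_a(ry)=1+O(r)$. Then $W_{a,r}$ minimizes
\begin{equation}\label{J}
J(V)=\int_{B_2}\big(\kappa|\nabla V|^2+r^2\kappa^3f(V)\big)+\beta\int_\Gamma\kappa^2|V+e_3|^2
\end{equation}
among axially symmetric maps $V:B_2\to\Sph^4$ with the same trace on $\p B_2$. Indeed, at a pole each half of $V$ is separately a competitor for $w$. In the class $\mathcal F_{\nu,\mathcal R}$, one makes the mirror modification on the other side of the equatorial plane as well. For $U\subset B_2$ put
\[
E(V;U)=\int_U|\nabla V|^2+\beta\int_{U\cap\Gamma}|V+e_3|^2 .
\]
If $U$ is a ball or a cylinder with axis $l_z$, and $V$ is axially symmetric with $V=W_{a,r}$ on $\p U$, then
\begin{equation}\label{almost}
E(W_{a,r};U)\le(1+Cr)\,E(V;U)+Cr^2,\qquad C=C(\mu).
\end{equation}
The main result of this section is as follows.

\begin{proposition}\label{criterion}
Let $w_k$ be a minimizer of $F_{\nu_k}$, let $a_k\in l_z\cap\overline\Omega$, and let $r_k\to0$. Denote by $W_k$ and $\beta_k$ the corresponding rescaled maps and parameters. Let $e\in\{e_3,-e_3\}$ and assume that
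\begin{enumerate}
\item $E(W_k;B_2)\le\Lambda$ for all $k$, and $W_k\rightharpoonup W$ weakly in $H^1(B_2)$;
\item $W\to e$ uniformly as $\rho\to0$;
\item either $e=-e_3$ or $\beta_k\to0$.
\end{enumerate}
Then, for infinitely many $k$, the map $w_k$ is smooth near $a_k$ and $w_k(a_k)=e$.
\end{proposition}

Write $Z(t,h)=\{\rho<t,\ |z|<h\}$ for $t,h\le1$. We begin with a maximum principle in such a cylinder.

\begin{lemma}\label{fold}
Let $W=W_{a,r}$. Put $\delta=r^2$ if $e=-e_3$, and $\delta=r^2+\beta$ if $e=e_3$. There is $\delta_0=\delta_0(\mu)>0$ such that, if $\delta\le\delta_0$ and $W\cdot e\ge\frac{\sqrt3}2$ on the boundary of $Z=Z(t,h)$, then $W\cdot e\ge\frac12$ in $Z$.
\end{lemma}

\begin{proof}
Write $W=\cos\psi\,e+\sin\psi\,n$, with $\psi\in[0,\pi]$ and $n$ a unit vector orthogonal to $e$. For $\ell\in[\frac\pi6,\frac\pi3]$ let $\xi=(\psi-\ell)_+\in H^1_0(Z)$. In $Z$ define
\[
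V=\cos\tilde\psi\,e+\sin\tilde\psi\,n,\qquad
\tilde\psi=\min\Big\{\psi,\ \frac\ell{\pi-\ell}(\pi-\psi)\Big\}=\psi-\frac{\pi}{\pi-\ell}\,\xi .
\]
This is the composition of $W$ with a Lipschitz map of $\Sph^4$ that commutes with the symmetry, and $V=W$ on $\p Z$. We have $|\nabla W|^2=|\nabla\psi|^2+\sin^2\psi\,|\nabla n|^2$. Since $\sin\tilde\psi\le\sin\psi$ and $\frac{\ell}{\pi-\ell}\le\frac12$,
\[
|\nabla V|^2\le|\nabla W|^2-\tfrac34|\nabla\xi|^2,\qquad|V-W|\le\tfrac32\xi .
\]
If $e=-e_3$, the last term of \eqref{J} does not increase, because $\tilde\psi\le\psi$. If $e=e_3$, it increases by at most $C\beta\int_{Z\cap\Gamma}\xi$. Thus in both cases minimality gives
\[
\int_Z|\nabla\xi|^2\le C\delta\Big(\int_Z\xi+\int_{Z\cap\Gamma}\xi\Big)\le C\delta\int_Z|\nabla\xi| ,
\]
where the second inequality follows by integrating along vertical lines.

Let $I(\ell)=\int_Z(\psi-\ell)_+$, so that $-I'(\ell)=|Z\cap\{\psi>\ell\}|$ for a.e. $\ell$. The Cauchy--Schwarz inequality now gives $\int_Z|\nabla\xi|\le C\delta\,(-I')$. By the H\"older and Sobolev inequalities,
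\[
I\le(-I')^{1/3}\|\xi\|_{L^{3/2}}\le C\delta\,(-I')^{4/3}.
\]
Hence $(I^{1/4})'\le-\frac14(C\delta)^{-3/4}$ as long as $I>0$. Since $I(\frac\pi6)\le\pi|B_2|$, we get $I(\frac\pi3)=0$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Fix $\eps\in(0,\frac14)$. The constants $C$ below depend only on $\Lambda$ and $\mu$. We pass to subsequences freely, and we may assume that $W_k\to W$ a.e. By Proposition \ref{offaxis}, each $W_k$ is continuous off the axis.

\step{Step 1. The lateral boundary.} Let $\Sigma_t=\{\rho=t,\ |z|<1\}$ and
\[
m_k(t)=t\int_{\Sigma_t}|\p_zW_k|^2+\beta_k\,t\int_{\Sigma_t\cap\Gamma}|W_k+e_3|^2 .
\]
Then $\int_0^1m_k(t)\frac{dt}t\le\Lambda$, and by Fatou's lemma the same bound holds for $\liminf_km_k$. Since $\frac1t$ is not integrable at $0$, we can fix $t\in(0,\eps)$ such that, along a subsequence,
\[
m_k(t)<\eps,\qquad W_k\to W\ \text{ a.e. on }\Sigma_t,\qquad|W-e|\le\eps\ \text{ on }\Sigma_t .
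\]
By axial symmetry, $W_k|_{\Sigma_t}$ is determined by a function of $z$. These functions are bounded in $H^1(-1,1)$, so they converge uniformly. For large $k$ we therefore have
\begin{equation}\label{lateral}
|W_k-e|\le2\eps\quad\text{on }\Sigma_t .
\end{equation}

\step{Step 2. The energy in the cylinder is small.} Choose $h=h_k\in(\frac12,1)$ such that the integral of $|\nabla W_k|^2$ over the two disks $\{\rho<1,\ z=\pm h\}$ is at most $2\Lambda$. We construct a competitor $V$ in $Z(t,h)$.

In the shorter cylinder $Z'=Z(t,h-t)$, set
\[
V=\frac X{|X|},\qquad X=e+\frac\rho t\big(W_k(t,\varphi,z)-e\big).
\]
By \eqref{lateral}, $|X|\ge\frac12$ and
\[
|\nabla V|^2\le C\eps^2t^{-2}+C|\p_zW_k(t,\varphi,z)|^2,\qquad|V+e_3|\le2\,|W_k(t,\varphi,z)+e_3| .
\]
(For $e=-e_3$ the second bound follows from $|V-e|\le2|X-e|$. For $e=e_3$ its right-hand side is at least $2$.) Hence
\[
E(V;Z')\le C\big(\eps^2+m_k(t)\big)\le C\eps .
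\]

Two end pieces $\{\rho<t,\ h-t<\pm z<h\}$ remain, and they do not meet $\Gamma$. On the boundary of each one, take the values of $V$ on the inner disk and those of $W_k$ elsewhere. The tangential energy of these data is at most $2\Lambda$ on the outer disk, $C\eps^2$ on the inner disk, and $m_k(t)/t+C\eps^2$ on the side. Extend the data to be constant along rays from the center of the piece. The extension is axially symmetric. Its Dirichlet energy is at most $Ct$ times the tangential energy, hence at most $C\eps$.

Thus $V=W_k$ on $\p Z(t,h)$ and $E(V;Z(t,h))\le C\eps$. By \eqref{almost}, for large $k$,
\begin{equation}\label{small}
\int_{Z(t,1/2)}|\nabla W_k|^2\le C\eps .
\end{equation}

\step{Step 3. The top and the bottom.} Let $g=W_k\cdot e$. Since $|W_k|=1$, we have $|\p_\rho g|\le\sqrt{1-g^2}\,|\p_\rho W_k|$. By axial symmetry, $|\p_\varphi W_k|^2\ge1-g^2$. It follows that $|\nabla W_k|^2\ge2\rho^{-1}|\p_\rho g|$. So on each horizontal disk,
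\begin{equation}\label{slice}
4\pi\int_0^t|\p_\rho g|\,d\rho\le\int_{\{\rho<t,\ z=\mathrm{const}\}}|\nabla W_k|^2 .
\end{equation}
By \eqref{small}, there is $h'\in(\frac14,\frac12)$ for which the right-hand side is at most $C\eps$ on both disks $z=\pm h'$. Together with \eqref{lateral}, this gives $g\ge1-C\eps$ on all of $\p Z(t,h')$.

Now take $\eps$ so small that $1-C\eps\ge\frac{\sqrt3}2$. By assumption (3), Lemma \ref{fold} applies for large $k$. It shows that $w_k\cdot e\ge\frac12$ near $a_k$. By Lemma \ref{hemi}, $w_k$ is smooth near $a_k$. Its value at $a_k$ is $\pm e_3$, and so it is $e$.
\end{proof}

\section{Regularity at the Poles and Finiteness of the Singular Set}\label{poles}

In this section we prove Item (1) of Theorem \ref{T1}. We need bounds that do not depend on $\nu$. First, there is $M=M(\mu,w^\circ)$ such that every minimizer satisfies
\begin{equation}\label{M}
\int_\Omega|\nabla w|^2+\nu\int_{\p B_1}|w-w^\circ|^2\le M .
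\end{equation}
As $f\ge0$, it suffices to find one admissible map with trace $w^\circ$. Let it be $e_3$ for $|x|\ge2$. On the annulus $\{z=0,\ 1<\rho<2\}$, let $u$ follow a smooth path from $u^\circ(1,0)$ to $(0,1,0)$. Each half of the shell $\{1<|x|<2\}$ is bi-Lipschitz to a ball by a map that preserves the azimuthal angle, so we can fill it by homogeneous extension with finite energy. In the $\mathcal R$-symmetric case, take the path in $\{u_3=0\}$ and obtain the lower half by reflection.

We write $\prad$ for the derivative in the direction $y/|y|$.

\begin{lemma}\label{mono}
Let $a\in l_z\cap\overline\Omega$ and $q(r)=\int_{B_2}|\prad W_{a,r}|^2$. There is $\Lambda=\Lambda(a,\mu,w^\circ)$, independent of $\nu$ and of the minimizer, such that
\[
\sup_{0<r\le R_a/2}E(W_{a,r};B_2)\le\Lambda,\qquad\int_0^{R_a/2}q(r)\,\frac{dr}r\le\Lambda .
\]
Moreover, $q(r)\to0$ as $r\to0$.
\end{lemma}

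\begin{proof}
Let $\tilde w=w\circ\Psi_a$ and
\[
\mathcal E(t)=\int_{B_t}|\nabla\tilde w|^2+2\nu\int_{B_t\cap\{z=0\}}|\tilde w+e_3|^2,\qquad N(t)=\int_{\p B_t}|\prad\tilde w|^2,
\]
where the term with $\nu$ is present only at a pole. Then $E(W_{a,r};B_2)=\mathcal E(2r)/r$. For a.e. $t$, compare $\tilde w$ in $B_t$ with $\tilde w(ty/|y|)$. This map has Dirichlet energy $t\int_{\p B_t}|\nabla\tilde w|^2-tN(t)$. Its anchoring term is $t/2$ times the derivative of the anchoring term in $\mathcal E$. After rescaling, \eqref{almost} therefore gives
\[
\mathcal E\le(1+Ct)\,t\,(\mathcal E'-N)+Ct^3 .
\]
Hence $\mathcal E'-N\ge\mathcal E/t-C\mathcal E-Ct^2$, and so $\big(\exp(Ct)\,\mathcal E/t\big)'\ge N/t-C't$. Integrating up to $R_a$ and using \eqref{M}, we bound both
\[
\sup_{t\le R_a}\frac{\mathcal E(t)}t\qquad\text{and}\qquad K:=\int_0^{R_a}N(t)\,\frac{dt}t .
\]
Finally, $q(r)=\frac1r\int_0^{2r}N(t)\,dt$. Thus $q(r)\le2\int_0^{2r}N(t)\frac{dt}t\to0$, and $\int_0^{R_a/2}q(r)\frac{dr}r\le2K$ by Fubini's theorem.
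\end{proof}

\begin{lemma}\label{limits}
Fix $a\in l_z\cap\overline\Omega$. Let $W_k$ be the rescalings at $a$ of minimizers $w_k$ of $F_{\nu_k}$, with radii $r_k\to0$, and suppose that $\int_{B_2}|\prad W_k|^2\to0$. Then a subsequence converges weakly in $H^1(B_2)$ to a $0$-homogeneous map $W$ with the following properties.
\begin{enumerate}
\item $W$ tends to an element of $\{e_3,-e_3\}$ as $y/|y|\to\ez$, and likewise as $y/|y|\to-\ez$.
\item If $a$ is a pole and $\beta_k\to0$, then $W\equiv e_3$ or $W\equiv-e_3$.
\item If $a$ is a pole and $\beta_k\to\infty$, then $W\equiv-e_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{mono} there is a weak limit $W$. It is axially symmetric, has values in $\Sph^4$, and satisfies $\prad W=0$. Let $\theta$ be the polar angle and $s=\log\tan\frac\theta2\in\R$. Then $W=L[g(s)]$ with $|g|=1$, and
\begin{equation}\label{finite}
4\pi\int_\R\big(|g'|^2+Ag\cdot g\big)\,ds=\int_{B_2}|\nabla W|^2<\infty .
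\end{equation}
So $g$ is continuous and $g_1,g_3\in H^1(\R)$. Therefore $g_1,g_3\to0$ as $s\to\pm\infty$, which proves (1).

Now let $a$ be a pole. Then $W$ is even in $z$, so $g$ is even in $s$. Applying \eqref{cons} to each half of $B_2$ gives, for $\phi\in C_c^\infty(B_2)$,
\[
\Big|\int_{B_2}\kappa\,(W_{k,j}\nabla W_{k,i}-W_{k,i}\nabla W_{k,j})\cdot\nabla\phi\Big|\le Cr_k^2\int_{B_2}|\phi|+C\beta_k\int_\Gamma|\phi| .
\]
The left-hand side passes to the weak limit, as in \cite{Ch,Sh}. Hence $\dv(W_j\nabla W_i-W_i\nabla W_j)=0$ in $B_2$ in case (2), and in $B_2\setminus\Gamma$ in case (3). Testing with $\phi W_j$ and summing over $j$ gives $-\Delta W=|\nabla W|^2W$ there. In terms of $g$,
\begin{equation}\label{ODE}
g''=Ag-\big(|g'|^2+Ag\cdot g\big)g
\end{equation}
on $\R$ in case (2), and on $(-\infty,0)$ in case (3). The right-hand side is locally integrable on $\R$. So $g$ is $C^1$, and then $C^2$, on $\R$ or on $(-\infty,0]$ respectively.

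By \eqref{ODE}, the quantity $|g'|^2-Ag\cdot g$ is constant on $(-\infty,0]$. By \eqref{finite}, the constant is zero. In particular,
\[
|g'(0)|^2=4g_1(0)^2+g_3(0)^2 .
\]
In case (2) the left-hand side vanishes, because $g$ is even. In case (3) the right-hand side vanishes: we have $\int_\Gamma|W_k+e_3|^2\le\Lambda/\beta_k\to0$, and so $g(0)=(0,-1,0)$. In both cases $g(0)=(0,\pm1,0)$ and $g'(0)=0$. Uniqueness for \eqref{ODE} shows that $g$ is constant.
\end{proof}

\begin{proof}[Proof of \textup{(1)} in Theorem \ref{T1}]
Fix $\nu$ and a minimizer $w$. Call a point singular if $w$ is not smooth near it. By Proposition \ref{offaxis}, all singular points lie on $l_z$.

\step{Step 1. The poles are not singular.} Take any sequence $r_k\to0$. Then $\beta_k=2\nu r_k\to0$. By Lemma \ref{mono} and Lemma \ref{limits}(2), a subsequence of the rescalings at the pole converges weakly to $e_3$ or to $-e_3$. Proposition \ref{criterion} applies.

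\step{Step 2. Singular points do not accumulate in $\Omega$.} Suppose that the points $a_k=a\pm r_k\ez$ are singular, where $a\in l_z\cap\Omega$, the sign is fixed, and $r_k\to0^+$. By Lemmas \ref{mono} and \ref{limits}, we may assume that $W_{a,r_k}\rightharpoonup W$. Then the maps
\[
W_{a_k,r_k/4}(y)=W_{a,r_k}\big(\pm\ez+\tfrac y4\big)
\]
have bounded energy on $B_2$ and converge weakly to $W(\pm\ez+\frac y4)$. By Lemma \ref{limits}(1), this limit tends uniformly to $e_3$ or $-e_3$ as $\rho\to0$. Proposition \ref{criterion} shows that some $a_k$ is not singular, a contradiction.

\step{Step 3. The singular set is bounded.} Suppose that $a_k\in l_z$ are singular and $|a_k|\to\infty$. Then $\eta_k=\int_{B_1(a_k)}|\nabla w|^2\to0$. Choose $r_k\to0$ with $\eta_k/r_k\to0$. The energy of $W_{a_k,r_k}$ tends to zero, so a subsequence converges to a constant. By symmetry the constant is $\pm e_3$. Proposition \ref{criterion} again gives a contradiction.

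\smallskip
The singular set is thus bounded and has no accumulation point in $\overline\Omega$. Hence it is finite.
\end{proof}

\section{Boojums and the Nearby Director Field}\label{boojums}

Here we prove Items (2)--(4) of Theorem \ref{T1}.

\subsection{Values at the poles}

Suppose that Item (2) fails. Then there are a pole $a$, a sequence $\nu_k\to\infty$, and minimizers $w_k$ of $F_{\nu_k}$ with $w_k(a)\ne-e_3$. Let $q_k$ be the function of Lemma \ref{mono} for $w_k$. The integral of $\frac{dr}r$ over $(\nu_k^{-1/2},\nu_k^{-1/4})$ is $\frac14\log\nu_k$. So, for large $k$, this interval contains a radius $r_k$ with
\[
q_k(r_k)\le\frac{4\Lambda}{\log\nu_k}.
\]
We have $r_k\to0$, $q_k(r_k)\to0$ and $\beta_k=2\nu_kr_k\to\infty$. By Lemma \ref{limits}(3), a subsequence of the rescaled maps converges weakly to $-e_3$. Proposition \ref{criterion} with $e=-e_3$ gives $w_k(a)=-e_3$ for some $k$. This contradiction proves Item (2).

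\subsection{Eigenvalues and director}

Off the axis we have $u_1>0$ by Proposition \ref{offaxis}. Hence $\cos\gamma>\frac12u_2\ge-\frac12$, that is,
\begin{equation}\label{gamma}
\gamma<\tfrac{2\pi}3\quad\text{on }\overline\Omega\setminus l_z .
\end{equation}
Let $\nu>\nu_0$ and let $a$ be a pole. At $a$ we have $u=(0,-1,0)$, so $\gamma=\frac{2\pi}3$ and $\zeta=\sqrt3$. Choose $\epsilon$ so small that, on $B_\epsilon(a)\cap\overline\Omega$, the map $w$ is smooth, $\gamma>\frac\pi3$, and $\re\zeta>0$.

Off the axis in this set, $\frac\pi3<\gamma<\frac{2\pi}3$. By \eqref{gaps}, $\lambda_3>\lambda_1>\lambda_2$, which is Item (3). Since $\re\zeta>0$, the director is given by \eqref{director}. On the segment $l_z\cap B_\epsilon(a)\cap\overline\Omega$, the map $w$ is continuous with values in $\{e_3,-e_3\}$, so it equals $-e_3$. Thus $\zeta\to\sqrt3$ and $\chi\to0$ at each point of this segment. This proves Item (4) and completes the proof of Theorem \ref{T1}. \qed

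\section{The Saturn Ring on the Equatorial Plane}\label{ring}

In this section $w=L[u]$ is a minimizer as in Theorem \ref{T2}. On $T=\{(\rho,0):\rho>1\}$ we have $u_3=0$, so $\zeta=u_1-\sqrt3\,u_2$ is real there.

\begin{lemma}\label{signs}
If $\nu$ is large, depending only on $\mu$ and $w^\circ$, then $\zeta>0$ at some point of $T$. For every $\nu$, there are arbitrarily distant points of $T$ at which $\zeta<0$.
\end{lemma}

\begin{proof}
We use the Courant--Lebesgue argument. For $0<\tau<\frac12$, let $C_\tau$ be the arc of $\p D_\tau(1,0)$ that runs counterclockwise from $(1+\tau,0)$ until it meets the unit circle, at a point $p_\tau$. Its length is less than $\pi\tau$, so
\[
|u(1+\tau,0)-u^\circ(p_\tau)|^2\le2\pi\tau\int_{C_\tau}|\nabla u|^2+2\,|u(p_\tau)-u^\circ(p_\tau)|^2 .
\]
Let $\nu>4$ and integrate against $\frac{d\tau}\tau$ over $(\nu^{-1},\nu^{-1/2})$. On this interval $\frac1\tau\le\nu$, so by \eqref{M} the integral of the right-hand side is at most $CM$. Hence, for some $\tau$ in the interval,
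\[
|u(1+\tau,0)-u^\circ(1,0)|\le C\Big(\frac M{\log\nu}\Big)^{1/2}+C\nu^{-1/2}.
\]
The first claim now follows from \eqref{A2}.

For the second claim, note that the $H^1$ norm of $w-e_3$ on $B_1(x)$ tends to zero as $|x|\to\infty$. By the trace inequality, there are arbitrarily distant points of $T$ at which $u$ is as close as we wish to $(0,1,0)$. At such points $\zeta$ is close to $-\sqrt3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\step{Step 1. The ring.} In $\Omega\setminus l_z$, the map $w$ is a smooth solution of a system in which $\Delta w$ equals a polynomial in $(w,\nabla w)$. Such solutions are real analytic \cite{Mo}. By Lemma \ref{signs}, $\zeta$ is positive at one point of $T$ and negative at a more distant one. It has finitely many zeros in between, and at one of them, $x_\nu$, it changes sign from positive to negative. This gives the signs on $I_\pm$ for small $\epsilon$.

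By Proposition \ref{offaxis} and the oddness of $u_3$, the function $\operatorname{Im}\zeta=2u_3$ has the sign of $z$. So $x_\nu$ is the only zero of $\zeta$ in $D_\epsilon(x_\nu)$. Since $|\zeta|=2\sin\gamma$, \eqref{gamma} gives $\gamma(x_\nu)=0$. After decreasing $\epsilon$, we have $0<\gamma<\frac\pi3$ on the punctured disk. Then \eqref{gaps} gives $\lambda_3>\lambda_2>\lambda_1$, and Item (1) is proved.

\step{Step 2. Its strength.} On $D_\epsilon(x_\nu)\setminus\overline{I_+}$, the function $\zeta$ avoids $(-\infty,0]$. So $\chi=\frac12\arg\zeta\in(-\frac\pi2,\frac\pi2)$ is continuous there, and $\dd$ is given by \eqref{director}. At a point of $I_+$, the angle $\chi$ tends to $\frac\pi2$ from above and to $-\frac\pi2$ from below. Thus $\dd$ turns through the angle $-\pi$ along a counterclockwise circle about $x_\nu$. This is Item (2).

\step{Step 3. The tangent map.} By \eqref{EL}, near the ring $u_3$ solves an equation $-\Delta u_3+cu_3=0$ with $c$ bounded. It is positive for $z>0$ and vanishes for $z=0$. Hopf's lemma \cite[Lemma 3.4]{GT} gives $\p_zu_3(x_\nu)>0$. So $\varkappa$ is well defined, and $\varkappa\le0$ by the signs of $\zeta$ on $I_\pm$. By $\mathcal R$-symmetry, $\p_\rho u_3=\p_zu_1=\p_zu_2=0$ at $x_\nu$. Therefore
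\[
\lim_{t\to0^+}\frac{\zeta\big(x_\nu+t(\cos\alpha,\sin\alpha)\big)}t=\p_zu_3(x_\nu)\,(\varkappa\cos\alpha+2i\sin\alpha).
\]
If $\sin\alpha\ne0$, let $\pm$ be its sign. Then
\[
\frac{\re\zeta}{|\zeta|}\to\pm m,\qquad\frac{u_3}{|\zeta|}\to\frac{\pm1}{\sqrt{4+\varkappa^2\cot^2\alpha}},
\]
and \eqref{director} gives the formula in Item (3). For $\alpha=0,\pi,2\pi$, the values of $\dd$ are $\ez,\er,-\ez$ for every small $t$, by Steps 1 and 2.
\end{proof}

\end{document}
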